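\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A sharp criterion for anisotropic energy loss in magnetized holographic QCD models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask when a jet that crosses a magnetic field is quenched more strongly than a jet that follows it. We treat Einstein-Maxwell-dilaton black branes with any potential, any positive gauge kinetic functions and a nondecreasing dilaton. First, we prove that the jet quenching parameter at angle $\theta$ to the field satisfies $\hat q(\theta)>\hat q(0)$, at any field strength, whenever $1+\mu\rho/(Ts)\le\frac{5+\sqrt{13}}{6}\sin^2\theta$. Here $\rho$ and $s$ are the baryon and entropy densities. Second, we show that the constant is optimal at every angle. At $\theta=\pi/2$ this establishes an inequality that had been observed in individual models and proposed as a general feature. Then we show that the stronger, component-by-component ordering reported by Zhu and Hou is not general. It reverses in their own model at low temperature and on the magnetic brane at strong field. Finally, we give a necessary and sufficient condition for the energy loss of a heavy quark to grow with $\theta$ at all velocities. All results are analytic.
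\end{abstract}

\maketitle

\section{Introduction}

Noncentral heavy ion collisions produce a quark-gluon plasma together with a strong magnetic field \cite{Skokov}. The energy that a fast parton loses in this plasma can depend on its direction relative to the field. At strong coupling, holography describes the loss through the jet quenching parameter $\hat q$ \cite{LRW} and the heavy quark drag force \cite{drag}. Both prescriptions were extended to anisotropic plasmas in \cite{Giataganas,CFMTq,CFMTd}.

Zhu and Hou \cite{ZhuHou} studied a magnetized Einstein-Maxwell-dilaton (EMD) model for light quarks, built on \cite{Bohra,LYY}. Besides its phase diagram, they obtained numerically the ordering
\begin{equation}\label{chain}
\hat q_{(\perp,\perp)}>\hat q_{(\perp,\parallel)}>\hat q_{(\parallel,\perp)} .
\end{equation}
The first label gives the direction of the jet relative to the field, and the second gives the direction of broadening. They also found a larger drag force for perpendicular motion. They concluded that a probe loses more energy when it crosses the field.

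Similar evidence exists in other backgrounds. Jet quenching on the magnetic brane \cite{DK} was computed in strong-field and weak-field approximations in \cite{LMY,ZFSZ}, and the drag force was computed in \cite{FCRN}. The closest earlier work is that of Rougemont \cite{Rougemont}, who found numerically on this brane that
\begin{equation}\label{roug}
\tfrac12\big[\hat q_{(\perp,\perp)}+\hat q_{(\perp,\parallel)}\big]\ge\hat q_{(\parallel,\perp)},
\qquad \hat q_{(\perp,\perp)}\ge\hat q_{(\perp,\parallel)},
\end{equation}
in the normalization of \cite{ZhuHou}. He also found larger broadening in the transverse directions in a lattice-calibrated EMD model at zero density, and suggested that it is a robust feature of strongly coupled magnetized plasmas. Recent studies of the orientation dependence \cite{AHNS,Slepov,ZZZ} again evaluate particular backgrounds. We know of no general proof.

A pointwise comparison of metrics does not prove the first inequality in Eq.~(\ref{roug}). Near the horizon, turning the jet away from the field raises one component of the broadening and lowers the other. In this work, we control this competition with the Einstein equations. Let $\hat q(\theta)$ be the mean squared transverse momentum gained per unit length at angle $\theta$ to the field. Our main result is
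\begin{equation}\label{main}
1+\frac{\mu\rho}{Ts}\le\kappa_*\sin^2\theta\quad\Longrightarrow\quad\hat q(\theta)>\hat q(0),
\qquad \kappa_*=\frac{5+\sqrt{13}}{6}=1.434\ldots
\end{equation}
It holds for the whole class of backgrounds defined in Sec.~\ref{sec2}. For every angle and every value of $\mu\rho/(Ts)$ that violate the condition, the class contains a counterexample.

Section~\ref{sec2} defines the backgrounds, and Sec.~\ref{sec3} relates their radial flow to thermodynamics. In Sec.~\ref{sec4} we prove Eq.~(\ref{main}), test the ordering (\ref{chain}) and treat the drag force. Section~\ref{sec5} discusses the results. The counterexamples are constructed in the Appendix.

\section{Background geometry}\label{sec2}

We take the action
\begin{equation}\label{action}
S=\frac1{16\pi G_5}\int d^5x\sqrt{-G}\Big[R-\frac{f_1(\phi)}4F_{(1)}^2-\frac{f_2(\phi)}4F_{(2)}^2-\frac12(\partial\phi)^2-V(\phi)\Big]
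\end{equation}
and set the AdS radius to one. The fields are $A_{(1)}=A_t(z)dt$, $F_{(2)}=B\,dx_2\wedge dx_3$, $\phi(z)$ and
\begin{equation}
ds^2=a(z)^2\Big[-g(z)dt^2+dx_1^2+h(z)(dx_2^2+dx_3^2)+\frac{dz^2}{g(z)}\Big].
\end{equation}
A model with one gauge field carrying both fluxes corresponds to $f_1=f_2$. The string frame metric $G^s$ is obtained by replacing $a^2$ with $\Omega=a^2e^{\varphi}$, where $\varphi=\sqrt{2/3}\,\phi$. A subscript $h$ denotes a horizon value.

We call a solution \emph{admissible} if it has the following properties.
\begin{enumerate}
\item It is asymptotically AdS. As $z\to0$, the functions $za$, $g$ and $h$ tend to 1, while $za'/a\to-1$, $zh'\to0$, $\phi\to0$ and $A_t\to\mu$.
\item It is smooth up to a horizon $z_h$, where $g=A_t=0$ and $T=-g'/4\pi>0$.
\item It has $B>0$, $f_1>0$, $f_2>0$ and $\phi'\ge0$.
\end{enumerate}
No condition is placed on $V$. We only use the field equations on one solution at a time. Our results therefore apply both to fixed actions and to reconstructed models, in which the couplings depend on the state.

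We use the standard harmonic radial coordinate
\begin{equation}
\tau=\int_0^z\frac{dz}{a^3gh}\in(0,\infty),
\end{equation}
and denote $d/d\tau$ by a dot. Define
\begin{equation}
u=1-g,\qquad \mathcal A=a^3h,\qquad w=-\frac{\dot g}{g},\qquad m=\frac{\dot h}{h},\qquad E=-\frac{\dot{\mathcal A}}{\mathcal A}.
\end{equation}
The Maxwell equation says that $Q=-f_1ahA_t'$ is constant.

In this coordinate $\sqrt{G_{\tau\tau}}$ is the product of the four scale factors $e^{\gamma_\mu}=|G_{\mu\mu}|^{1/2}$. Hence $R^\mu{}_\mu=-\ddot\gamma_\mu/G_{\tau\tau}$ (no sum), and the $\tau\tau$ component of the Einstein tensor is $\sum_{\mu<\nu}\dot\gamma_\mu\dot\gamma_\nu$. The Einstein equations become
\begin{align}
\dot w&=Q\dot A_t=-Q^2a^2g/f_1,\label{eqw}\\
\dot m&=-B^2f_2a^4g,\label{eqm}\\
\dot E&=a^8gh^2V-\tfrac12(\dot w+\dot m),\label{eqV}\\
\dot E&=\tfrac12\dot\phi^2+\tfrac16m^2-E\big(w+\tfrac43E+\tfrac23m\big).\label{ric}
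\end{align}
Equation~(\ref{ric}) is the constraint, with $V$ eliminated by Eq.~(\ref{eqV}).

The function $m=a^3gh'$ decreases strictly and vanishes at the horizon. Thus $m>0$ and $h$ increases strictly. Also $E\to+\infty$ at the boundary, and Eq.~(\ref{ric}) preserves the positivity of $E$. It follows that $\dot a/a=-(E+m)/3<0$.

Two examples will be used. The magnetic brane \cite{DK} has $Q=\phi=0$, $V=-12$ and constant $f_2$. We set $f_2=4/3$, so that $B$ is the physical field of $\mathcal N=4$ super Yang-Mills (SYM) theory.

The light quark model of \cite{ZhuHou} has
\begin{equation}\label{zh}
a=\frac{e^{P}}z,\qquad P=-a_0\ln(1+b_0z^2),\qquad h=e^{B^2z^2},\qquad f_1=e^{-cz^2-B^2z^2-P},
\end{equation}
with $a_0=3.943$, $b_0=0.0158\,{\rm GeV}^2$ and $c=0.227\,{\rm GeV}^2$. Put $\xi=b_0z^2$ and $p=-zP'=2a_0\xi/(1+\xi)$. Equation~(\ref{ric}) gives
\begin{equation}\label{dil}
\frac{z^2\phi'^2}6=p^2+p\,\frac{3+\xi}{1+\xi}-\frac23B^2z^2(1+B^2z^2),
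\end{equation}
and the model takes the positive root.

Every solution of this model with $T,B>0$ and a real dilaton is admissible. Only $f_2>0$ needs a check. If $B^2z^2\ge1+3p/2$, the subtracted term in Eq.~(\ref{dil}) exceeds $p^2+3p$, which is impossible. So $B^2z^2<1+3p/2$, which says that $m/g=2B^2z^{-2}e^{3P+B^2z^2}$ decreases. Since $g$ also decreases (see below), Eq.~(\ref{eqm}) gives $f_2>0$.

\section{Thermodynamics in the holographic model}\label{sec3}

The entropy density is $s=\mathcal A_h/4G_5$, and the canonically normalized baryon density is $\rho=Q/16\pi G_5$. Since $w=-\mathcal Ag'$, we have
\begin{equation}
w_h=4\pi T\mathcal A_h=16\pi G_5Ts.
\end{equation}
Equation~(\ref{eqw}) shows that $w$ is nonincreasing. It integrates to the familiar radial conservation law $w=w_h+QA_t$ (see, e.g., \cite{DGR}). Therefore
\begin{equation}\label{kappa}
1\le\frac w{w_h}\le\kappa,\qquad \kappa\equiv1+\frac{\mu\rho}{Ts}.
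\end{equation}
In particular $g$ decreases strictly, and $u\in[0,1]$ is a good radial coordinate. The density enters our main proof only through Eq.~(\ref{kappa}).

In the model (\ref{zh}) one has $Q=2c\mu/(e^{cz_h^2}-1)$. We use $1+\xi\le e^\xi$, $(e^x-1)^{-1}\le(1+1/x)e^{-x}$ and $c-3a_0b_0>0.04$. In GeV units this gives
\begin{equation}\label{kzh}
\kappa-1=\frac{c\mu^2z_h^3(1+b_0z_h^2)^{3a_0}e^{-B^2z_h^2}}{2\pi T(e^{cz_h^2}-1)}
\le\frac{\mu^2}{2\pi T}(cz_h^3+z_h)e^{-0.04z_h^2}\le\frac{2.2\,\mu^2}T .
\end{equation}
The last step maximizes the two terms separately, at $z_h^2=37.5$ and $12.5$. Thus $\kappa\le\kappa_*$ whenever $T\ge5.1\,\mu^2/{\rm GeV}$, for every $B$ and on every black hole branch. This region contains all the critical end points and all the entries of Table I in \cite{ZhuHou}.

\section{Energy loss in the holographic model}\label{sec4}

\subsection{Jet quenching parameter at an arbitrary angle}

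Let the jet move along $n=(\cos\theta,\sin\theta,0)$, and set
\begin{equation}
\sigma=\sin^2\theta,\qquad H=1+\sigma(h-1).
\end{equation}
We recall the calculation of \cite{CFMTq} in our notation. The worldsheet of the lightlike Wilson loop is invariant under $k=\partial_t+n^i\partial_i$, with $G^s(k,k)=\Omega(H-g)$. Its two legs reach the horizon and carry a conserved momentum $\Pi_\mu$ with $\Pi\cdot k=0$. To second order in $\Pi$, the excess action is proportional to
\begin{equation}
\int_0^{z_h}\frac{dz}{\sqrt{g(H-g)}}\,(G^s)^{\mu\nu}\Pi_\mu\Pi_\nu .
\end{equation}
The $\Pi_t^2$ term diverges at the horizon, so $\Pi_t=0$ and $\Pi$ is orthogonal to $n$. The remaining quadratic form is diagonal along $(0,0,1)$ and $(-\sin\theta,\cos\theta,0)$. We call these directions ``out'' and ``in''. The inverse of this form gives the broadening:
\begin{equation}\label{qdef}
\frac{\sqrt\lambda}{\pi\hat q_{\rm out}}=\int_0^{z_h}\frac{dz}{\Omega h\sqrt{g(H-g)}},\qquad
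\frac{\sqrt\lambda}{\pi\hat q_{\rm in}}=\int_0^{z_h}\frac{H\,dz}{\Omega h\sqrt{g(H-g)}},
\end{equation}
where $\lambda$ is the 't Hooft coupling.

At $\theta=0$ both quantities equal $\hat q_{(\parallel,\perp)}$ of \cite{ZhuHou}. At $\theta=\pi/2$ they equal $\hat q_{(\perp,\perp)}$ and $\hat q_{(\perp,\parallel)}$, respectively. Each is normalized to the isotropic $\hat q$ at $B=0$. The total squared transverse momentum gained per unit length is therefore \cite{LMY,Rougemont}
\begin{equation}
\hat q(\theta)=\tfrac12\big[\hat q_{\rm out}(\theta)+\hat q_{\rm in}(\theta)\big].
\end{equation}

Since $h>1$, Eq.~(\ref{qdef}) shows that $\hat q_{\rm out}$ increases strictly with $\theta$, and that $\hat q_{\rm out}>\hat q_{\rm in}$ for $\theta>0$. So $\hat q_{(\perp,\perp)}$ is the largest term in Eq.~(\ref{chain}) in every admissible background. This proves the second inequality in Eq.~(\ref{roug}).

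To go further, we define
\begin{equation}
r=\sqrt{\frac{H-g}u}=\sqrt{1+\frac{H-1}u},\qquad
\Sigma=ae^{-\varphi}\sqrt{\frac gu},\qquad
\av F=\frac{\int_0^\infty F\,\Sigma\,d\tau}{\int_0^\infty\Sigma\,d\tau}.
\end{equation}
The weight $\Sigma$ behaves as $\tau^{-3/4}$ at the boundary and decays exponentially at the horizon. Its integral is $\sqrt\lambda/\pi\hat q(0)$, and Eq.~(\ref{qdef}) becomes
\begin{equation}\label{I12}
I_1\equiv\frac{\hat q(0)}{\hat q_{\rm out}}=\Big\langle\frac1r\Big\rangle,\qquad
I_2\equiv\frac{\hat q(0)}{\hat q_{\rm in}}=\Big\langle\frac Hr\Big\rangle=\Big\langle\frac gr+ur\Big\rangle .
\end{equation}
Because $\dot\varphi\ge0$, the weight obeys
\begin{equation}\label{decay}
-\frac{\dot\Sigma}\Sigma\ge\frac w{2u}+\frac{E+m}3 .
\end{equation}

\subsection{The sharp criterion}

\begin{theorem}\label{t1}
In every admissible background with $\kappa\le\kappa_*\sin^2\theta$, one has $\hat q(\theta)>\hat q(0)$.
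\end{theorem}

\begin{theorem}\label{t2}
Let $0<\theta\le\pi/2$, $\kappa\ge1$ and $\kappa>\kappa_*\sin^2\theta$. Then some action (\ref{action}) has an admissible solution with $1+\mu\rho/(Ts)=\kappa$ and $\hat q(\theta)<\hat q(0)$.
\end{theorem}

Theorem~\ref{t2} is proved in the Appendix. For Theorem~\ref{t1} we must show that $1/I_1+1/I_2>2$. A region of large $H$ raises $I_2$, but it also lowers $I_1$. The main task is to bound the first effect by the second.

Equations~(\ref{ric}) and (\ref{decay}) keep their form under a constant rescaling of $\tau$, so we take $1\le w\le\kappa$ in this subsection. Put
\begin{equation}
r_0=\inf r,\qquad K=r_0^2-1,\qquad \epsilon=r_0-1 .
\end{equation}
If $r_0\ge2$, then $1/I_1\ge2$ and we are done. We assume from now on that $r_0<2$.

\emph{Step 1: a bound on $m$.} Suppose that $H(\tau_1)>r_0^2$. For $\tau\le\tau_1$ we have $h-1\ge\ln h\ge m(\tau_1)\tau$ and $u\le-\ln g\le\kappa\tau$. Hence $r^2-1\ge\sigma m(\tau_1)/\kappa$ there. For $\tau\ge\tau_1$ we have $r^2-1\ge H(\tau_1)-1>K$. The infimum $K$ must therefore come from the first range, and
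\begin{equation}\label{mbound}
m\le\kappa K/\sigma\le\kappa_*K\qquad\text{wherever } H>r_0^2 .
\end{equation}
This also shows that $K>0$ if such a $\tau_1$ exists. If none exists, then $r_0^2\ge H>1$. In both cases $0<\epsilon<1$.

\emph{Step 2: a bound on $\av g$.} Since $\dot u=wg$, Eq.~(\ref{decay}) gives
\begin{equation}\label{virial}
\frac d{d\tau}(u\Sigma)\le\Sigma\Big[\frac w2(g-u)-\frac{uE}3\Big]\le\frac\Sigma2(\kappa g-u).
\end{equation}
The product $u\Sigma$ vanishes at both ends. Integration yields
\begin{equation}\label{gbound}
\av g\ge\frac1{1+\kappa}>\frac13 .
\end{equation}

\emph{Step 3: the region of large $H$.} Define
\begin{equation}
\zeta=\max\Big(1,\frac{\sqrt H}{r_0}\Big),\qquad X=\av{1-1/\zeta},\qquad Y=\av{\zeta-1},\qquad y=\frac{1+3\epsilon}{1-\epsilon}.
\end{equation}
We claim that
\begin{equation}\label{hardy}
r_0^2Y\le y^2X .
\end{equation}
The proof is an integration by parts of the kind used for Hardy's inequality. Let $J=\zeta-2+1/\zeta\ge0$, so that $\av J=Y-X$. From $\dot H/H\le m$ we get $\dot J\le\frac m2J+m(1-1/\zeta)$. For any locally Lipschitz function $0<\Lambda\le1$, Eq.~(\ref{decay}) then gives
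\begin{equation}
\frac d{d\tau}(\Lambda\Sigma J)\le\Lambda\Sigma\big[m(1-1/\zeta)-\nu J\big],\qquad
\nu=\frac w2+\frac E3-\frac m6-\frac{\dot\Lambda}\Lambda .
\end{equation}
The product $\Lambda\Sigma J$ vanishes at both ends. Suppose that $\Lambda\nu\ge\nu_0>0$ wherever $\zeta>1$. Integrating and using Eq.~(\ref{mbound}), we find
\begin{equation}\label{Gamma}
Y\le\Big(1+\frac{\kappa_*K}{\nu_0}\Big)X .
\end{equation}

For $\epsilon\le1/2$ we take $\Lambda=1$. Since $\kappa_*<3/2$, we may use $\nu_0=(2-K)/4$, and then $Y\le X(2+5K)/(2-K)$. The claim follows from
\begin{equation}
(1+3\epsilon)^2(2-K)-(1-\epsilon^2)^2(2+5K)=\epsilon^2\big(4-4\epsilon-\epsilon^2-10\epsilon^3-5\epsilon^4\big)>0 .
\end{equation}
The last bracket decreases with $\epsilon$ and equals $3/16$ at $\epsilon=1/2$.

For $\epsilon>1/2$ we need the full content of Eq.~(\ref{ric}). We write it as
\begin{equation}
\dot E=\mathcal P(E,m)-(w-1)E+\tfrac12\dot\phi^2,\qquad
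\mathcal P(E,m)=\tfrac16m^2-E-\tfrac43E^2-\tfrac23Em .
\end{equation}
The constant $\kappa_*$ comes from the identity
\begin{equation}\label{root}
\mathcal P\Big(\frac{M-3}2,M\Big)=-\frac12(M^2-5M+3),
\end{equation}
whose larger zero is $M_*=3\kappa_*$. Set
\begin{equation}
E_*=\frac{M_*-3}2,\qquad \Lambda=\exp\Big[-\frac{\min(E,E_*)}{12}\Big],\qquad d=M_*-m .
\end{equation}
Then $\Lambda\ge1-E_*/12>12/13$. Wherever $\zeta>1$, Eq.~(\ref{mbound}) gives $d\ge\kappa_*(3-K)>0$.

Where $E\ge E_*$, we have $\dot\Lambda=0$ almost everywhere, and so $\nu\ge d/6$. Where $E<E_*$, the coefficient $\frac12-\frac E{12}$ of $w$ in $\nu$ is positive, and so
\begin{equation}
\nu\ge\frac12+\frac E3-\frac m6+\frac{\mathcal P(E,m)}{12}.
\end{equation}
The right side is concave in $E$. Its values at $E=0$ and $E=E_*$ are
\begin{equation}
\frac{(d+6-M_*)^2}{72}\qquad\text{and}\qquad\frac{d(6+d)}{72}.
\end{equation}
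Both are at least $d/12$; for the first, use $(d+6-M_*)^2\ge4d(6-M_*)$ and $6-M_*>3/2$. We may therefore take $\nu_0=\kappa_*(3-K)/13$. Equation~(\ref{Gamma}) becomes
\begin{equation}
Y\le\Big[1+\frac{13\epsilon(2+\epsilon)}{(1-\epsilon)(3+\epsilon)}\Big]X\le\frac{1+9\epsilon}{1-\epsilon}X .
\end{equation}
For $\epsilon\ge1/2$ we have
\begin{equation}
(1-\epsilon)(1+9\epsilon)\le\frac{11}4<\frac{25}9\le\Big(\frac{1+3\epsilon}{1+\epsilon}\Big)^2 .
\end{equation}
This completes the proof of Eq.~(\ref{hardy}).

\emph{Step 4: a pointwise bound.} At every radius,
\begin{equation}\label{point}
\frac{y^2+H}r\le\frac{y^2/\zeta+r_0^2\zeta-Kg}{r_0}.
\end{equation}
To see this, note that $y\ge r_0$. Suppose first that $H\le r_0^2$. The left side is $(y^2+g)/r+ur$. As a function of $r$ at fixed $u$, it decreases as long as $ur^2\le y^2+g$. This holds between $r_0$ and the actual value of $r$, because $ur^2\le H\le y^2$. Replacing $r$ by $r_0$ gives Eq.~(\ref{point}).

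Suppose next that $H>r_0^2$. Then
\begin{equation}
\frac H{r^2}=1-\frac{g(H-1)}{H-g}\le1-\frac{gK}{r_0^2},
\qquad\text{so}\qquad
\frac1r\le\frac1{\sqrt H}\Big(1-\frac{gK}{2r_0^2}\Big).
\end{equation}
Multiplying by $y^2+H$ and using $(y^2+H)/\sqrt H\ge2y\ge2r_0$ gives Eq.~(\ref{point}) again.

\emph{Step 5: conclusion.} We average Eq.~(\ref{point}) and use Eqs.~(\ref{gbound}) and (\ref{hardy}), together with $K/3>\epsilon^2$:
\begin{equation}
r_0(y^2I_1+I_2)\le y^2(1-X)+r_0^2(1+Y)-K\av g<y^2+r_0^2-\epsilon^2=\frac{r_0}2(1+y)^2 .
\end{equation}
The last equality is the identity $(1+3\epsilon)^2+(1+2\epsilon)(1-\epsilon)^2=2(1+\epsilon)^3$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\frac1{I_1}+\frac1{I_2}\ge\frac{(1+y)^2}{y^2I_1+I_2}>2 .
\end{equation}
This proves Theorem~\ref{t1}.

\subsection{Angular dependence and ordering of the components}

An extra condition on $f_2$ gives monotonicity over the whole range of angles. Write $b^2=a^2h$ for the transverse component of the Einstein frame metric.

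\begin{theorem}\label{t3}
Consider an admissible background with $\rho=0$ in which $f_2b^4$ does not increase toward the horizon. Then $\hat q(\theta)$ increases strictly on $[0,\pi/2]$, and for $\theta>0$
\begin{equation}\label{quant}
\frac{\hat q(\theta)}{\hat q(0)}>\frac12\Big(\sqrt{H_h}+\frac1{\sqrt{H_h}}\Big).
\end{equation}
If in addition $h_h\le3/2$, the full ordering (\ref{chain}) holds.
\end{theorem}

\emph{Proof.} Here $w$ is constant. With $u$ as the coordinate, Eq.~(\ref{eqm}) reads $w^2h^2(gh_u/h)_u=-B^2f_2b^4$. One more derivative gives
\begin{equation}
\Big(\frac{g^2h_{uu}}h\Big)_u=-\frac{gB^2}{w^2h^2}(f_2b^4)_u\ge0 .
\end{equation}
The bracket vanishes at $u=1$, so $h$ is concave in $u$. Hence $r$ is nonincreasing and $r^2\ge H_h$. This gives $I_1\le H_h^{-1/2}$ and $I_2<H_h^{1/2}$, which proves Eq.~(\ref{quant}).

Next put $\eta=1-r^{-2}$, so that $2\sigma\partial_\sigma r=\eta r$. Equation~(\ref{I12}) gives
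\begin{equation}
2\sigma\partial_\sigma I_1=-\av{\eta/r},\qquad
2\sigma\partial_\sigma I_2=\av{\eta(ur-g/r)}<\av{\eta H/r}\le\av{\eta/r}\frac{I_2}{I_1}.
\end{equation}
The last step is Chebyshev's integral inequality with weight $\Sigma/r$. It applies because $\eta$ is nonincreasing and $H$ is increasing. Therefore
\begin{equation}
\partial_\sigma\Big(\frac1{I_1}+\frac1{I_2}\Big)>-\frac{\partial_\sigma I_1}{I_1}\Big(\frac1{I_1}-\frac1{I_2}\Big)>0 .
\end{equation}

For the last statement let $U=wg/E$. It vanishes at $u=0$, and Eq.~(\ref{ric}) becomes
\begin{equation}\label{eqU}
U_u=2-\frac16\Big(2-\frac mE\Big)^2-\frac{\dot\phi^2}{2E^2}.
\end{equation}
Thus $U\le2u$, or $uE\ge wg/2$. The first inequality in Eq.~(\ref{virial}) then integrates to $\av u\le2/5$. At $\theta=\pi/2$ we have
\begin{equation}\label{sign}
\frac hr-1=\Big(1-\frac1r\Big)(ur-g),\qquad ur=\sqrt{u(u+h-1)} .
\end{equation}
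The first factor is positive and nonincreasing, and the second is increasing. Chebyshev's inequality gives $I_2-1\le\av{1-1/r}\av{ur-g}$. If $h_h\le3/2$, the concavity of $\sqrt{u(u+1/2)}$ gives
\begin{equation}
\av{ur}<\sqrt{\tfrac25\cdot\tfrac9{10}}=\tfrac35\le\av g .
\end{equation}
So $I_2<1$, which is the second inequality in Eq.~(\ref{chain}). $\square$

That inequality can fail at larger anisotropy. The strong-field scalings found in \cite{LMY} from an approximate metric already point to this. The next result gives explicit ranges for the exact solution.

\begin{theorem}\label{t4}
On the magnetic brane, $\hat q(\theta)$ increases strictly with $\theta$ for every $B/T^2>0$. Moreover, $\hat q(0)$ exceeds its $B=0$ value at the same temperature. The ordering (\ref{chain}) holds for $B\le16T^2$, whereas $\hat q_{(\perp,\parallel)}<\hat q_{(\parallel,\perp)}$ for $B\ge216\pi^2T^2$.
\end{theorem}

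\emph{Proof.} We have $\dot b/b=m/6-E/3$, which tends to zero at the horizon. Equations~(\ref{eqm}) and (\ref{eqV}) give
\begin{equation}
\frac{d^2\ln b}{d\tau^2}=4a^4g\Big(b^4-\frac{B^2}9\Big).
\end{equation}
The function $b$ starts from infinity. If $b^4$ fell below $B^2/9$, then $\ln b$ would stay concave and decreasing, and its slope could not tend to zero. Hence $b^2\ge B/3$ and $\ln b$ is convex, so $\dot b\le0$. Theorem~\ref{t3} therefore applies.

Since $0\le m/E\le2$, Eq.~(\ref{eqU}) gives $U\ge4u/3$. As $(\ln\mathcal A)_u=-1/U$, the function
\begin{equation}
C(u)=\mathcal A^{1/3}u^{1/4}=a\,h^{1/3}u^{1/4}
\end{equation}
is nondecreasing. Near the boundary $u\simeq wz^4/4$, so $C(0)=(\pi T\mathcal A_h)^{1/4}$. Comparison with $C(1)=\mathcal A_h^{1/3}$ gives $\mathcal A_h\ge(\pi T)^3$.

Put $u=\sin^2\vartheta$, so that $\Sigma\,d\tau=2a\,d\vartheta/w$. Then
\begin{equation}
\frac{\sqrt\lambda}{\pi\hat q(0)}<\frac{2\mathcal A_h^{1/3}}w\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\sin\vartheta}}
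\le\frac1{2\pi^3T^3}\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\sin\vartheta}} .
\end{equation}
The right side is the value at $B=0$, which proves the second statement.

For weak fields, we integrate $(\ln h)_u=m/(wg)$ by parts and use $a^4\le\mathcal A_h^{4/3}/u$:
\begin{equation}
\ln h_h=\frac{4B^2}{3w^2}\int_0^1a^4\ln\frac1{1-u}\,du\le\frac{B^2}{72T^2\mathcal A_h^{2/3}}\le\frac{B^2}{72\pi^2T^4}.
\end{equation}
For $B\le16T^2$ this is less than $\ln(3/2)$, and Theorem~\ref{t3} gives Eq.~(\ref{chain}).

For strong fields, we evaluate Eq.~(\ref{eqV}) at the horizon, where $\dot E/g\to-w^2/U_h$:
\begin{equation}
16\pi^2T^2=U_ha_h^2\Big(12-\frac{2B^2}{3b_h^4}\Big)\ge8a_h^2 .
\end{equation}
Thus $h_h=b_h^2/a_h^2\ge B/(6\pi^2T^2)$, which is at least 36 in the stated range. By Eq.~(\ref{sign}), $h/r-1$ changes sign once, from negative to positive. Since $C$ is nondecreasing, $I_2>1$ follows if
\begin{equation}\label{test}
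\int_0^{\pi/2}\Big(\frac hr-1\Big)h^{-1/3}u^{-1/4}\,d\vartheta>0 .
\end{equation}
We have $h/r\ge\sqrt{hu}$, and concavity gives $h\ge g+h_hu$. The first term in Eq.~(\ref{test}) is therefore at least $h_h^{1/6}\int_0^{\pi/2}\sin\vartheta\,d\vartheta=h_h^{1/6}$. With $x=\tan\vartheta$, the subtracted term is at most
\begin{equation}
\int_0^\infty\frac{dx}{x^{1/2}(1+h_hx^2)^{1/3}(1+x^2)^{5/12}}\le8h_h^{-1/4}-5h_h^{-1/3}.
\end{equation}
Here we split the range at $h_h^{-1/2}$ and $1$. On the three pieces we bounded the integrand by $x^{-1/2}$, $h_h^{-1/3}x^{-7/6}$ and $h_h^{-1/3}x^{-2}$.

It remains to check that $h_h^{1/2}-8h_h^{1/12}+5>0$. This holds at $h_h=36$ because $6<(11/8)^6$, and the expression increases beyond that point. $\square$

The ordering (\ref{chain}) also reverses in the model (\ref{zh}) itself. Fix $B>0$ and a value of $z_h$ for which the dilaton is real. Then $a$, $h$ and $\phi$ do not depend on $\mu$. Also $QA_t=\mu^2\psi(z)$, where $\psi$ is positive and has a simple zero at $z_h$. The blackening function is
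\begin{equation}
g(z)=\int_z^{z_h}\frac{w_h+\mu^2\psi}{\mathcal A}\,dz .
\end{equation}
The condition $g(0)=1$ makes $T$ fall linearly in $\mu^2$, and $T$ reaches zero at a finite $\mu$. In that limit $g$ acquires a double zero at $z_h$.

The integral of $\Sigma\,d\tau=dz/(\Omega h\sqrt{gu})$ then diverges over any neighborhood of the horizon and stays bounded elsewhere. The averages (\ref{I12}) thus tend to their horizon values:
\begin{equation}
\frac{\hat q_{(\perp,\perp)}}{\hat q_{(\parallel,\perp)}}\to e^{B^2z_h^2/2},\qquad
\frac{\hat q_{(\perp,\parallel)}}{\hat q_{(\parallel,\perp)}}\to e^{-B^2z_h^2/2}<1 .
\end{equation}
So Eq.~(\ref{chain}) fails on these solutions for all sufficiently small $T>0$. The total broadening still favors perpendicular motion, since $\hat q(\pi/2)/\hat q(0)\to\cosh(B^2z_h^2/2)$.

\subsection{Drag force}

Consider a heavy quark with velocity $vn$, where $0<v<1$. The trailing string exerts the force $-\frac{\sqrt\lambda}{2\pi}G^s_{ij}(z_c)\,vn^j$, where $z_c$ solves $g=v^2H$ \cite{CFMTd,FCRN}. The energy lost per unit time is therefore
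\begin{equation}\label{W}
W(v,\theta)=\frac{\sqrt\lambda}{2\pi}\,v^2\,\Omega H\big|_{z_c}=\frac{\sqrt\lambda}{2\pi}\,\Omega g\big|_{z_c}.
\end{equation}

\begin{theorem}\label{t5}
In an admissible background, $W$ increases strictly with $\theta\in[0,\pi/2]$ at every velocity if and only if $\Omega g$ decreases strictly with $z$. This holds on the magnetic brane and for every admissible solution of the model (\ref{zh}).
\end{theorem}

\emph{Proof.} The ratio $g/H$ falls strictly from 1 to 0 as $z$ grows, and it decreases strictly with $\theta$. So $z_c$ is unique and moves toward the boundary as $\theta$ grows. Every point of $(0,z_h)$ is interior to the interval swept by $z_c$ for some $v$. The equivalence now follows from Eq.~(\ref{W}).

On the magnetic brane, $\Omega=a^2$ decreases. In the model (\ref{zh}) we have $z\Omega'/2\Omega=-(1+p)+z\phi'/\sqrt6$. Equation~(\ref{dil}) gives
\begin{equation}
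(1+p)^2-\frac{z^2\phi'^2}6\ge1-\frac{2a_0\,\xi(1-\xi)}{(1+\xi)^2}\ge1-\frac{a_0}4>0 ,
\end{equation}
where we used $(1+\xi)^2-8\xi(1-\xi)=(1-3\xi)^2$. So $\Omega$ decreases there too. $\square$

Thus the larger perpendicular drag seen in \cite{ZhuHou} at two velocities holds in that model for all $v$, $T$, $\mu$ and $B$. Equation~(\ref{W}) also shows that $W(v,\theta)/W(v,0)\to H_h$ as $v\to0$. Under the assumptions of Theorem~\ref{t3}, Eq.~(\ref{quant}) therefore bounds the anisotropy of jet quenching from below in terms of the drag on a slow quark.

\section{Conclusion and discussion}\label{sec5}

We have found the exact range of angles and densities in which every admissible EMD plasma broadens an oblique jet more than a parallel one. For a perpendicular jet the range is
\begin{equation}
\frac{\mu\rho}{Ts}\le\frac{\sqrt{13}-1}6=0.434\ldots
\end{equation}
At zero density it is $\sin^2\theta\ge(5-\sqrt{13})/2$, or $\theta$ above about $56.6^\circ$. The field strength, the potential and the form of the gauge kinetic functions do not enter. Within this range the result holds on both sides of any phase transition between such black branes, whether the model shows magnetic catalysis or inverse magnetic catalysis.

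This proves the inequalities (\ref{roug}) for the whole class and extends them to finite density and oblique jets. It also identifies which part of the conclusion of \cite{ZhuHou} is general. The total broadening is larger for perpendicular motion, while the ordering of the separate components depends on the state.

Our results use the standard probe string prescriptions in two-derivative gravity without a Chern-Simons term. They concern energy loss and do not locate the phase boundaries. The numbers $16$ and $216\pi^2$ in Theorem~\ref{t4} are sufficient bounds, and we do not claim that they are optimal. The counterexamples of Theorem~\ref{t2} use specially chosen couplings, and we have not studied their stability. A model calibrated to lattice data may obey $\hat q(\theta)>\hat q(0)$ in a larger region, but a proof would have to use further properties of that model.

\section*{Appendix}

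Here we prove Theorem~\ref{t2}. We prescribe the fluxes and the dilaton and then read off the couplings, as in the potential reconstruction method \cite{Bohra,LYY}.

Take functions $w(u)>0$, $m(u)$ and $\phi(u)$ that are smooth on $(0,1]$, with $w(1)=1$ and $m(1)=0$. Define $h$ by $(\ln h)_u=m/(wg)$ and $h(0)=1$. For $\Psi=\mathcal A^{-4/3}$, Eq.~(\ref{ric}) is linear:
\begin{equation}\label{lin}
\Psi_{uu}+\Big[\frac{w_u}w+\frac23(\ln h)_u\Big]\Psi_u=\Big[\frac29(\ln h)_u^2+\frac23\phi_u^2\Big]\Psi .
\end{equation}
AdS asymptotics require $\Psi(0)=0$ and $\Psi_u(0)=4/w(0)$. The solution is increasing and is smooth up to $u=1$. With $dz=\mathcal A\,du/w$, it defines a black brane with a regular horizon and $T>0$.

Since $\kappa>\kappa_*\sigma$, we can choose a number $M$ with
\begin{equation}
M_*<M<3\kappa/\sigma .
\end{equation}
We can then choose $u_0<1/4$ and $r_1<2$ such that
\begin{equation}
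1+\sigma\,\frac{(1-u)^{-M/\kappa}-1}u\le r_1^2\qquad\text{for }0<u\le u_0 .
\end{equation}
For $\Phi>0$ and $0<\delta<1/2$, take smooth monotonic profiles as follows.
\begin{enumerate}
\item The dilaton is $0$ for $u\le u_0/2$ and $\Phi$ for $u\ge u_0$.
\item The function $w$ is $\kappa$ for $u\le u_0$ and $1$ for $u\ge2u_0$.
\item The function $m$ is $M$ for $u\le1-\delta$ and falls to $0$ at $u=1$.
\end{enumerate}

We first arrange that $I_1>1/2$. The weight is $\Sigma\,d\tau=ae^{-\varphi}du/(w\sqrt{ug})$, and $a$ decreases. The weight of $[0,u_0/2]$ does not depend on $\Phi$ or $\delta$. The weight of $[u_0,1]$ is at most $\pi a(u_0/2)e^{-\sqrt{2/3}\,\Phi}$. Since $r\le r_1<2$ on $(0,u_0]$, we can fix $\Phi$ so large that $1/I_1\le2-\beta$, with $\beta>0$ independent of $\delta$. The total weight is also bounded independently of $\delta$.

We next make $I_2$ large. On $[2u_0,1-\delta]$ the geometry does not depend on $\delta$, and $\dot E=\mathcal P(E,M)$. As $\delta\to0$ this interval becomes infinitely long in $\tau$. Along it, $E$ approaches the positive zero $E_\infty$ of $\mathcal P(\cdot,M)$. Since $M>M_*$, Eq.~(\ref{root}) gives $E_\infty<(M-3)/2$. On this interval,
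\begin{equation}
\Sigma\,\frac Hr\ge\sqrt\sigma\,e^{-\varphi}a\sqrt{gh},\qquad
\frac d{d\tau}\ln\big(a\sqrt{gh}\big)=\frac{M-3-2E}6\ \longrightarrow\ \frac{M-3-2E_\infty}6>0 .
\end{equation}
Hence $I_2\to\infty$ as $\delta\to0$. We fix $\delta$ so that $1/I_2<\beta$. Then $1/I_1+1/I_2<2$.

Finally we make the profiles strictly monotonic. For a small $\alpha>0$, replace them by
\begin{equation}
\phi+\alpha u^{1/4},\qquad m-\alpha\ln u,\qquad (1-\alpha)w+\alpha\big[\kappa-(\kappa-1)\sqrt u\,\big].
\end{equation}
This leaves $w(0)/w(1)=\kappa$ unchanged. In Eq.~(\ref{lin}), the coefficient of $\Psi_u$ and $u$ times the coefficient of $\Psi$ are both $O(u^{-1/2})$, uniformly in $\alpha$. The corresponding Volterra equation therefore has a unique solution, and $\Psi/u$ depends continuously on $\alpha$, uniformly on $[0,1]$. Since $1/r\le1$ and $H/r\le h_h$, dominated convergence shows that $I_1$ and $I_2$ are continuous at $\alpha=0$. The strict inequality thus survives for small $\alpha$.

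Now $\phi_u>0$, so $u$ is a function of $\phi$. Choose any $B,Q>0$, set
\begin{equation}
f_1=-\frac{Q^2a^2}{w\,w_u},\qquad f_2=-\frac{w\,m_u}{B^2a^4},\qquad A_t=\frac{w-1}Q,
\end{equation}
and define $V$ by Eq.~(\ref{eqV}). If $\kappa=1$, take instead $Q=A_t=0$ and $f_1=1$.

These couplings are smooth functions of $\phi$ on $(0,\phi_h]$. The functions $f_1$ and $f_2$ are positive and have finite positive limits as $\phi\to0$, where $V\to-12$. The Einstein and Maxwell equations hold by construction. The dilaton equation follows from the Bianchi identity, because $\phi_u\ne0$. The solution is admissible, has $1+\mu\rho/(Ts)=\kappa$, and satisfies $\hat q(\theta)<\hat q(0)$. $\square$

\end{document}
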